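\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title[Action Volatility: A Short Proof]{Action Volatility in a Changing World:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem on sequential social learning with a changing state: in the long run, actions switch strictly more often than the state and strictly less often than private signals. Both inequalities reduce to bounds on the fraction of periods spent in information cascades. Each bound follows from computing the expected one-period change in a bounded function of the public belief. The only limit theorem needed is the strong law of large numbers for bounded martingale differences.
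\end{abstract}

\maketitle

\section{Introduction}

People who learn from one another's choices are often learning about something that does not stay fixed. Consider firms choosing in turn between two technologies whose ranking occasionally reverses. A firm that imitates earlier adopters may miss a reversal, while a firm that trusts its own noisy research may react to one that never happened. Imitation makes behavior sluggish and noise makes it erratic. Which effect is stronger?

\citet{huang} settles this question in the model of \citet*{mos}, where a binary state flips with probability $\eps$ each period and private signals are correct with probability $\alpha$. She proves that whenever $0<\eps<\alpha(1-\alpha)$, the long-run frequency of action changes lies strictly between that of state changes and that of signal changes. We give a simpler, self-contained proof of this result (Theorem~\ref{thm:main}), with the same parameter range and the same almost sure conclusion.

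The idea is to track the public's confidence in the most recent action. Confidence falls during a cascade and can be rebuilt only by agents who act on their signals. As it is bounded, gains and losses must cancel on average. Comparing their sizes shows that at least a fraction $\eps/(\alpha(1-\alpha)+\eps)$ of agents act on their signals. Each of them reverses the previous action with probability at least $2\alpha(1-\alpha)$. The product of these two numbers is the harmonic mean of $\eps$ and $\alpha(1-\alpha)$, which exceeds $\eps$.

For the comparison with signals, observe that an action is at least as accurate as the signal behind it. A new signal therefore contradicts the last action no more often than it contradicts the last signal. An action change requires such a contradiction, and contradictions that arrive during a cascade are ignored. So it suffices to show that cascades take up a positive fraction of time, which we do by balancing gains and losses once more.

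\subsection*{Related Literature}
Information cascades go back to \citet{banerjee} and \citet*{bhw}. \citet{mos} introduce the model used here and show that cascades are temporary, and that they occur only if the state is persistent enough.

The closest work is \citet{huang}, whose proof is the only earlier one we know. It cuts time at action switches and at cascade entries. It bounds the length of a cascade, then the means and higher moments of the resulting random durations, and converts these bounds into frequencies by martingale convergence and Kronecker's lemma. A separate counting lemma on signal runs handles the comparison with signals. Our argument looks only one period ahead and needs none of these steps. We do reuse two of her observations: outside a cascade, a switch has probability at least $2\alpha(1-\alpha)$, and with probability at least $1/2$ the belief moves toward a cascade. She also averages a one-period identity for the public belief in the proof of her Proposition~3, for a variant of the model with public signals.

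Bounding long-run averages through the drift of a test function is a standard technique; see \citet{gz}. A steady-state balance between decaying and fresh information also appears in \citet*{lpv}, who study welfare when agents sample past actions. Our contribution is the reduction of both inequalities to the frequency of cascades, together with the test functions that bound this frequency.

\section{Model}

The state $\theta_t\in\{-1,+1\}$, $t=1,2,\ldots$, is a Markov chain that starts from the uniform distribution and flips with probability $\eps$ in each period. Given the states, the signals $s_t\in\{-1,+1\}$ are independent, and $s_t=\theta_t$ with probability $\alpha\in(1/2,1)$. Agent $t$ sees $s_t$ and the history $h_{t-1}=(a_1,\ldots,a_{t-1})$. She picks $a_t\in\{-1,+1\}$ to maximize the probability that $a_t=\theta_t$, and repeats $a_{t-1}$ if indifferent. We set $a_0=+1$; this has no effect on behavior, as the first agent is never indifferent. Write
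\[
\beta:=2\alpha-1,\qquad \rho:=1-2\eps,\qquad v:=\alpha(1-\alpha)=\frac{1-\beta^2}{4}.
\]
We assume throughout that $0<\eps<v$. In particular, $\beta,\rho\in(0,1)$.

\subsection*{Agents' Behavior}
Define the \emph{public confidence} at time $t$ by
\[
x_t:=\E[a_{t-1}\theta_t\mid h_{t-1}].
\]
Then $x_1=0$. Given $\theta_t$, the next state is independent of $h_t$ and has mean $\rho\theta_t$, so
\begin{equation}\label{eq:decay}
x_{t+1}=\rho\,\E[a_t\theta_t\mid h_t].
\end{equation}
Optimality gives $\E[a_t\theta_t\mid h_{t-1},s_t]\ge0$, and $h_t$ is a function of $(h_{t-1},s_t)$. Hence $x_t\in[0,1]$ for all $t$.

Given $h_{t-1}$ and $\theta_t$, the event $s_t=\pm a_{t-1}$ has probability $(1\pm\beta a_{t-1}\theta_t)/2$. By Bayes' rule, with upper and lower signs read together,
\begin{equation}\label{eq:bayes}
\begin{aligned}
\Prob[s_t=\pm a_{t-1}\mid h_{t-1}]&=\frac{1\pm\beta x_t}{2},\\
\E[a_{t-1}\theta_t\mid h_{t-1},\,s_t=\pm a_{t-1}]&=\frac{x_t\pm\beta}{1\pm\beta x_t}.
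\end{aligned}
\end{equation}
Agent $t$ repeats $a_{t-1}$ exactly when the last expression is nonnegative.

\subsection*{Cascade and Learning Regions}
If $x_t\ge\beta$, agent $t$ thus chooses $a_{t-1}$ whatever her signal; this is the \emph{cascade region}. If $x_t<\beta$, she chooses $a_t=s_t$; this is the \emph{learning region}. We write
\[
c_t:=\one(x_t\ge\beta),\qquad \Q_c(n):=\frac1n\sum_{t=1}^n c_t
\]
for the indicator of a cascade and the fraction of cascade periods up to time $n$.

\section{State and Signal Volatility}

The volatility of a sequence $y\in\{\theta,s,a\}$ is measured by
\[
\Q_y(n):=\frac1n\sum_{t=1}^n\one(y_t\ne y_{t+1}).
\]
The variables $\theta_t\theta_{t+1}$ and $\theta_ts_t$, $t\ge1$, are mutually independent, with means $\rho$ and $\beta$ respectively. So the products $s_ts_{t+1}=(\theta_ts_t)(\theta_t\theta_{t+1})(\theta_{t+1}s_{t+1})$ have mean $\rho\beta^2$, and they are i.i.d.\ along even $t$ and along odd $t$. The strong law of large numbers gives
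\begin{equation}\label{eq:exogenous}
\lim_{n\to\infty}\Q_\theta(n)=\eps,\qquad
\lim_{n\to\infty}\Q_s(n)=\frac{1-\rho\beta^2}{2}\qquad\text{almost surely.}
\end{equation}

\section{The Main Result}

The following is Theorem~1 of \citet{huang}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1/2,1)$ and $0<\eps<\alpha(1-\alpha)$. Almost surely,
\[
\lim_{n\to\infty}\Q_\theta(n)<\liminf_{n\to\infty}\Q_a(n)\le\limsup_{n\to\infty}\Q_a(n)<\lim_{n\to\infty}\Q_s(n).
\]
\end{theorem}

The proof has two steps. Proposition~\ref{prop:cascade} bounds the frequency of cascades from both sides, and Proposition~\ref{prop:action} bounds action volatility in terms of that frequency. For example, take $\alpha=0.8$ and $\eps=0.01$. We will find that at least one agent in $17$ acts on her signal in the long run, and that such an agent switches with probability at least $0.32$. Actions therefore change in more than $1.8\%$ of periods, against $1\%$ for the state.

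\section{Analysis}

We describe how confidence evolves, state the two propositions, and deduce the theorem. The remaining proofs are in the appendix.

\subsection{Belief Dynamics}
In the cascade region the action reveals nothing, so \eqref{eq:decay} gives
\begin{equation}\label{eq:cascade}
a_t=a_{t-1}\quad\text{and}\quad x_{t+1}=\rho x_t.
\end{equation}
In the learning region the action reveals the signal. By \eqref{eq:decay} and \eqref{eq:bayes}, conditional on $h_{t-1}$,
\begin{equation}\label{eq:learning}
a_t=\pm a_{t-1}\quad\text{and}\quad x_{t+1}=\rho\,\frac{\beta\pm x_t}{1\pm\beta x_t}
\qquad\text{with probability }\frac{1\pm\beta x_t}{2}.
\end{equation}
The denominators cancel when we take expectations, so in either region
\begin{equation}\label{eq:mean}
\E[x_{t+1}\mid h_{t-1}]=\rho\max\{x_t,\beta\}\ge\rho\beta.
\end{equation}

To pass from one period to the long run, we use the strong law for bounded martingale differences. For a bounded function $f$ on $[0,1]$, define its \emph{drift} by
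\[
\Delta_tf:=\E[f(x_{t+1})\mid h_{t-1}]-f(x_t).
\]

\begin{lemma}\label{lem:average}
If the variables $Y_t$ are uniformly bounded and each $Y_t$ is a function of $h_t$, then $\frac1n\sum_{t=1}^n(Y_t-\E[Y_t\mid h_{t-1}])\to0$ almost surely. In particular, $\frac1n\sum_{t=1}^n\Delta_tf\to0$ almost surely for every bounded $f$.
\end{lemma}

\subsection{Bounds on Long-Run Frequencies}
The first proposition says that cascades are neither too rare nor too common.

\begin{proposition}\label{prop:cascade}
Almost surely,
\[
0<\liminf_{n\to\infty}\Q_c(n)\le\limsup_{n\to\infty}\Q_c(n)\le\frac{v}{v+\eps}.
\]
\end{proposition}

For the upper bound, we measure confidence in excess of $\rho\beta$, the level that a single signal would produce. A learning period adds at most $2\beta v$ to this excess in expectation, and a cascade period removes at least $2\beta\eps$. For the lower bound, we use a high power of confidence, whose drift is positive throughout the learning region. By Lemma~\ref{lem:average}, cascades must offset this drift.

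The second proposition links cascades to action changes. From here on, $o(1)$ denotes a term that tends to zero almost surely as $n\to\infty$.

\begin{proposition}\label{prop:action}
Action volatility satisfies
\[
2v\bigl(1-\Q_c(n)\bigr)-o(1)\le\Q_a(n)\le\frac{1-\rho\beta^2}{2}-(1-\alpha)\Q_c(n)+o(1).
\]
\end{proposition}

The left side counts the switches made in learning periods. The right side is signal volatility less a charge for the contradicting signals that cascades ignore.

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions~\ref{prop:cascade} and~\ref{prop:action} and the assumption $\eps<v$, almost surely
\begin{align*}
\liminf_{n\to\infty}\Q_a(n)&\ge 2v\Bigl(1-\frac{v}{v+\eps}\Bigr)=\frac{2v\eps}{v+\eps}>\eps,\\
\limsup_{n\to\infty}\Q_a(n)&\le\frac{1-\rho\beta^2}{2}-(1-\alpha)\liminf_{n\to\infty}\Q_c(n)<\frac{1-\rho\beta^2}{2}.
\end{align*}
By \eqref{eq:exogenous}, the two rightmost terms are the limits of $\Q_\theta(n)$ and $\Q_s(n)$. \qed

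\section{Conclusion}

The ordering of state, action and signal volatility follows from the fact that a bounded function of the public belief has zero average drift. The argument uses only that $x_t\ge\beta$ in cascade periods and $x_t\le\beta$ in learning periods. It therefore applies equally when indifferent agents follow their own signals, which moves the point $x_t=\beta$ into the learning region.

The lower bound $2v\eps/(v+\eps)$ is somewhat weaker than the bound $2v/(1+\bar\pi K)$ that Huang's proof yields, where $\bar\pi=1-2v$ and $K=\log\bar\pi/\log\rho$. The theorem does not need her constant, but our method recovers it with the test function $f(x)=\log\max\{x,\rho\beta\}$. Its drift is $\log\rho$ in a cascade. In a learning period, $x_{t+1}\le\rho\beta$ after a switch, and $x_{t+1}\le\rho\beta/\bar\pi$ after a repetition, which has probability at most $\bar\pi$. The drift there is thus at most $\bar\pi\log(1/\bar\pi)$. Lemma~\ref{lem:average} gives $\Q_c(n)\le\bar\pi K(1-\Q_c(n))+o(1)$, and Proposition~\ref{prop:action} turns this into her bound.

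\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:average}]
The differences $Y_t-\E[Y_t\mid h_{t-1}]$ are orthogonal and bounded in absolute value by a constant $B$, so their partial sums satisfy $\E[S_n^2]\le B^2n$. Hence $\sum_j(S_{j^2}/j^2)^2$ has finite mean, and $S_{j^2}/j^2\to0$ almost surely. Since $|S_n-S_{j^2}|\le2jB$ for $j^2\le n<(j+1)^2$, also $S_n/n\to0$. For the second claim, take $Y_t=f(x_{t+1})$ and note that $\sum_{t=1}^n\Delta_tf=f(x_{n+1})-f(x_1)-S_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cascade}]
\emph{Upper bound.} Let $f(x)=\max\{x-\rho\beta,0\}$. In a cascade period, both $x_t$ and $x_{t+1}=\rho x_t$ are at least $\rho\beta$, so $\Delta_tf=-2\eps x_t\le-2\beta\eps$. In a learning period, the two outcomes in \eqref{eq:learning} satisfy
\[
x_{t+1}-\rho\beta=\pm\frac{\rho(1-\beta^2)x_t}{1\pm\beta x_t}=\pm\frac{4\rho v x_t}{1\pm\beta x_t}.
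\]
Only the upper sign contributes to $f(x_{t+1})$, and it has probability $(1+\beta x_t)/2$. As $f(x_t)\ge0$, we get $\Delta_tf\le2\rho vx_t\le2\beta v$. Thus in every period
\[
\Delta_tf\le2\beta\bigl(v-(v+\eps)c_t\bigr).
\]
Averaging over $t\le n$ and applying Lemma~\ref{lem:average} gives $(v+\eps)\Q_c(n)\le v+o(1)$.

\medskip
\emph{Lower bound.} Let $\kappa=2\rho/(1+\beta^2)=(1-2\eps)/(1-2v)$, which exceeds $1$ because $\eps<v$. Fix a positive integer $k$ with $\kappa^k\ge4$, and let $g(x)=x^k$ and $\eta=(\beta/2)^k$. In a learning period, put $u=(\beta+x_t)/2$, so that $u\ge x_t$ and $u\ge\beta/2$. By \eqref{eq:learning}, with conditional probability at least $1/2$,
\[
x_{t+1}=\frac{2\rho u}{1+\beta x_t}\ge\kappa u.
\]
Hence $\E[x_{t+1}^k\mid h_{t-1}]\ge2u^k\ge x_t^k+\eta$, that is, $\Delta_tg\ge\eta$. In a cascade period, $\Delta_tg\ge-1$ since $0\le g\le1$. Thus in every period
\[
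\Delta_tg\ge\eta-(1+\eta)c_t.
\]
Averaging and applying Lemma~\ref{lem:average} gives $(1+\eta)\Q_c(n)\ge\eta-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:action}]
By \eqref{eq:cascade} and \eqref{eq:learning},
\[
p_t:=\Prob[a_t\ne a_{t-1}\mid h_{t-1}]=(1-c_t)\,\frac{1-\beta x_t}{2}.
\]
The fraction on the right is at least $(1-\beta^2)/2=2v$ in the learning region, and it is always at least $(1-\beta)/2=1-\alpha$. Therefore
\begin{equation}\label{eq:sandwich}
2v(1-c_t)\le p_t\le\frac{1-\beta x_t}{2}-(1-\alpha)c_t.
\end{equation}
Apply Lemma~\ref{lem:average} to $Y_t=\one(a_t\ne a_{t-1})$, and then to $Y_t=x_{t+1}$ using \eqref{eq:mean}. Shifting the time index by one changes either average by at most $1/n$, so
\[
\Q_a(n)=\frac1n\sum_{t=1}^np_t+o(1),\qquad \frac1n\sum_{t=1}^nx_t\ge\rho\beta-o(1).
\]
Averaging \eqref{eq:sandwich} over $t\le n$ now gives both inequalities.
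\end{proof}

\end{document}
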